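\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Dm}{\Delta_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hW}{\hat W}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof That Harmonic Greedy Triplets\\ Recover Evolutionary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\H{u}r\"os and Kao showed that their algorithm Fast-HGT builds an
evolutionary tree on $n$ taxa from a distance matrix in $O(n^2)$ time and
$O(n)$ work space, and that in the Jukes--Cantor model it finds the true tree
from sequences of polynomial length. We give a short, self-contained proof of
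this theorem, for the same algorithm and with the same order of sequence
length. Probability is used once, in a Hoeffding bound for pairs of leaves.
The rest is a deterministic induction, driven by one inequality that compares
the greedy choice with a triplet centered at a node not yet found.
\end{abstract}

\section{Introduction}

Distance methods reconstruct an evolutionary tree by comparing the sequences
of its taxa two at a time. Short sequences give reliable distances only
between nearby taxa. A method that is to succeed on short sequences must
therefore assemble the whole tree from small distances.

The algorithm \emph{Fast Harmonic Greedy Triplets} (Fast-HGT) of Cs\H{u}r\"os
and Kao \cite{CK} does this by inserting one leaf at a time, always through the
available triplet of leaves whose harmonic mean closeness is largest. Their
main theorem says that it takes $O(n^2)$ time and $O(n)$ work space, and that
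with probability at least $1-\delta$ it recovers the topology, and the edge
lengths within $2\Dm$, from sequences of length
\[
\ell=O\!\left(\frac{\log(1/\delta)+\log n}{(1-\alpha g)^{4d+8}f^2c^2}\right).
\]
Here $f$ and $g$ bound the mutation probabilities, $\alpha$ depends on the
alphabet, $d=O(\log n)$ is a depth parameter, and $c$ sets the tolerance $\Dm$.
We reprove all of this (Theorems~\ref{thm:time} and~\ref{thm:sample}), quoting
only Hoeffding's inequality.

The proof in \cite{CK} sorts triplets into large and small by means of three
thresholds, and derives tail bounds for harmonic means and triplet centers in
three appendices. It shows that a large triplet is always available through
five geometric subcases, and finishes with two inductions. We need no tail
bound for triplets and no division into large and small. A single event on
pairs makes the greedy choice optimal within a factor $7/6$. The new
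observation is that such a choice keeps every node not yet found close to a
leaf that the algorithm has recorded (Lemma~\ref{lem:guard}). A good triplet
then exists by a discrete intermediate value argument
(Lemma~\ref{lem:cheap}). The argument also covers the edge through the root,
which may be twice as long as the others and is not treated separately in the
case analysis of \cite{CK}. Our analyses of the running time, the edge test and
the candidate array are condensed versions of theirs.

Among related results, the polynomial bounds on sequence length in terms of
depth go back to Erd\H{o}s, Steel, Sz\'ekely and Warnow \cite{ESSW1,ESSW2},
whose algorithms are slower. Later methods with polynomial sequence length
include a variant of Fast-HGT by Cs\H{u}r\"os \cite{Cs} and the algorithms of
King, Zhang and Zhou \cite{KZZ}, Gronau, Moran and Snir \cite{GMS},
Daskalakis, Mossel and Roch \cite{DMR}, and Zhang, Rao and Warnow \cite{ZRW}.
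Those analyses concern other algorithms and do not give the theorem above. We
borrow one idea from this literature, namely to condition on the event that all
short distances are accurate and then argue deterministically. This is the
\emph{distorted metric} viewpoint of \cite{KZZ} and Mossel \cite{Mo}.

Section~\ref{sec:model} sets up the model and contains all the probability.
Section~\ref{sec:alg} describes and analyzes Fast-HGT.
Section~\ref{sec:further} raises two questions.

\section{Model and techniques}\label{sec:model}

Sections~\ref{ss:model} and~\ref{ss:problem} state the model and the problem of
\cite{CK}. Sections~\ref{ss:mean} and~\ref{ss:basis} provide the tools.

\subsection{The model of evolution}\label{ss:model}

Fix an alphabet of size $m\ge2$ and put $\alpha=m/(m-1)$. Let $T$ be a rooted
binary tree with $n\ge3$ leaves. Each edge $e$ has a mutation probability $p_e$
with $0<f\le p_e\le g<1/\alpha$. The root carries an arbitrary sequence of
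length $\ell$. Independently for each edge and position, the child keeps the
parent's symbol with probability $1-p_e$, and otherwise takes one of the other
$m-1$ symbols uniformly at random. Write $\theta=1-\alpha g$.

The \emph{closeness} $\sigma_{UV}$ of two nodes is the product of
$1-\alpha p_e$ over the path between them. Put
\[
w_{UV}=1/\sigma_{UV},\qquad \Delta_{UV}=\ln w_{UV}.
\]
Along a path, $w$ is multiplicative and the \emph{distance} $\Delta$ is
additive. As is well known, an edge acts by redrawing the symbol uniformly from
the whole alphabet with probability $\alpha p_e$. The symbols at $U$ and $V$
agree if no edge between them redraws, and otherwise agree with probability
$1/m$. So at each position they differ with probability
$(1-\sigma_{UV})/\alpha$.

\subsection{Problem formulation}\label{ss:problem}

The \emph{topology} $\Psi$ is obtained from $T$ by deleting the root and
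joining its two edges into one. From now on a node means a node of $\Psi$, so
internal nodes have degree three. Fix $0<c<1/2$ and let
$\Dm=-c\ln(1-\alpha f)$. Every edge $UV$ of $\Psi$ satisfies
\begin{equation}\label{eq:edge}
\Delta_{UV}>2\Dm,\qquad w_{UV}\le\theta^{-2}.
\end{equation}
For leaves $X$ and $Y$, let $\hat\sigma_{XY}=1-\alpha\hat p_{XY}$, where
$\hat p_{XY}$ is the fraction of positions at which their sequences differ. Let
$\hD_{XY}=-\ln\hat\sigma_{XY}$, or $\infty$ if $\hat\sigma_{XY}\le0$. The
problem is to recover $\Psi$ and its edge lengths from $\Dm$ and the matrix
$\hD$.

\subsection{Triplets and the harmonic mean}\label{ss:mean}

A \emph{triplet} $XYZ$ is a set of three leaves. Its \emph{center} $P$ is the
node at which the paths between them meet. The triplet gives the estimate
\begin{equation}\label{eq:center}
\hD_{XP}=(\hD_{XY}+\hD_{XZ}-\hD_{YZ})/2,
\end{equation}
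which equals $\Delta_{XP}$ when the three distances are exact. The \emph{cost}
of the triplet and its estimate are
\[
W(XYZ)=w_{XY}+w_{XZ}+w_{YZ},\qquad
\hW(XYZ)=e^{\hD_{XY}}+e^{\hD_{XZ}}+e^{\hD_{YZ}}.
\]
The harmonic mean of the three closenesses is $3/W$. Maximizing its estimate,
as in \cite{CK}, is thus the same as minimizing $\hW$.

\subsection{Basis of the greedy strategy}\label{ss:basis}

The \emph{g-depth} $d$ of $T$ is the least integer such that, whichever edge of
$T$ is cut, each of its ends is within $d$ edges of a leaf of $T$ in its own
component. We have $d\le1+\log_2(n-1)$. Indeed, walk away from the cut, taking
at each fork the side with fewer leaves. Each step at least halves the number
of reachable leaves, except for at most one step out of the root.

Put $h=\theta^{-(d+1)}$, and call $Z$ \emph{$r$-close} to $U$ if
$w_{UZ}\le rh$. Cutting the edges of $T$ at an internal node gives the only
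property of $d$ that the analysis uses:
\begin{equation}\label{eq:branch}
\text{each branch at an internal node $U$ contains a leaf that is $1$-close to $U$.}
\end{equation}
Set
\[
\Lambda=224\,h^2\theta^{-2},\qquad \eps=c\alpha f/8,\qquad \eta=\eps/(4\Lambda).
\]
Note that $\eps\le\Dm/8$ and $\eps<1/16$. Let $\cE$ be the event that
$|\hat\sigma_{XY}-\sigma_{XY}|\le\eta$ for all pairs of leaves.

\begin{lemma}\label{lem:prob}
$\cE$ fails with probability at most $n^2\exp(-2\ell\eta^2/\alpha^2)$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality \cite{Ho}, the mean of $\ell$ independent
$\{0,1\}$-variables differs from its expectation by more than $x$ with
probability at most $2e^{-2\ell x^2}$. Apply this to each of the $\binom n2$
means $\hat p_{XY}$ with $x=\eta/\alpha$.
\end{proof}

Call a triplet \emph{accurate} if $|\hD-\Delta|\le\eps$ for its three pairs.
The estimate \eqref{eq:center} then errs by at most $3\eps/2$.

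\begin{lemma}\label{lem:greedy}
Assume $\cE$. If triplets $\tau_0$ and $\tau$ satisfy $W(\tau_0)\le\Lambda$ and
$\hW(\tau)\le\hW(\tau_0)$, then $\tau$ is accurate and
$W(\tau)\le\frac76W(\tau_0)$.
\end{lemma}

\begin{proof}
If the larger of $\sigma_{XY}$ and $\hat\sigma_{XY}$ is at least
$1/(2\Lambda)$, then the ratio of the smaller to the larger is at least
$1-2\Lambda\eta=1-\eps/2\ge e^{-\eps}$. So a triplet with $W\le2\Lambda$ or
$\hW\le2\Lambda$ is accurate, and its $W$ and $\hW$ agree within a factor
$e^\eps$. This applies to $\tau_0$, and then to $\tau$, because
$\hW(\tau)\le e^\eps W(\tau_0)\le2\Lambda$. Finally
$W(\tau)\le e^{2\eps}W(\tau_0)$, and $e^{1/8}<7/6$.
\end{proof}

\section{Fast-HGT}\label{sec:alg}

Section~\ref{ss:desc} restates the algorithm, and Section~\ref{ss:time} bounds
its time and space. Section~\ref{ss:lemmas} analyzes one insertion, and
Section~\ref{ss:sample} completes the proof.

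\subsection{Description of the algorithm}\label{ss:desc}

Fast-HGT grows a tree $T^*$ with edge lengths. Each internal node $Q$ records
the triplet $\df(Q)$ that created it, which has one leaf in each branch at $Q$.
For a leaf $X$, let $\df(X)=\{X\}$.

Let $Q$ be an end of an edge $e$ of $T^*$. Relative to $e$, a leaf is
\emph{behind} $Q$ if it lies on the same side of $e$ as $Q$, and is
\emph{ahead} of $Q$ otherwise. If $Q$ is internal, two leaves of $\df(Q)$ are
behind it and one is ahead. A pair $\{X,Y\}$ is \emph{relevant} for $e=P_1P_2$
if $X\in\df(P_1)$, $Y\in\df(P_2)$, and $X$ and $Y$ lie on opposite sides of
$e$. (They may be both behind or both ahead of their ends.) For each leaf
$N\notin T^*$, the triplet $NXY$ is then also called relevant for $e$.

For each leaf $M\notin T^*$, an array entry $\cS[M]$ is either empty or holds
one candidate insertion: an edge, a relevant triplet $MXY$, and three lengths.
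Ties are broken arbitrarily.

\medskip\noindent\textbf{Algorithm Fast-HGT.}
\begin{enumerate}\itemsep0pt
\item[F1.] Fix any leaf $A$ and find a triplet $ABC$ of least $\hW$. Fail if
this value is infinite. Let $T^*$ be the star on $A,B,C$, with center $D$,
lengths given by \eqref{eq:center}, and $\df(D)=\{A,B,C\}$.
\item[F2.] Make all entries of $\cS$ empty, and Update the three edges.
\item[F3.] While some leaf is not in $T^*$, do the following.
\begin{enumerate}\itemsep0pt
\item Select an entry of $\cS$ whose triplet $NXY$ has least $\hW$. Fail if all
entries are empty.
\item Subdivide its edge $P_1P_2$ by a node $P$ and attach $N$ to $P$, using the
stored lengths. Set $\df(P)=\{N,X,Y\}$.
\item Empty all entries whose edge is $P_1P_2$. Then Update the three new
edges.
\end{enumerate}
\item[F4.] Output $T^*$.
\end{enumerate}

\noindent\textbf{Update$(e)$.} Run Split-Edge on each triplet $MXY$ that is
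relevant for $e$ and has finite $\hW$. If it is accepted, and $\cS[M]$ is empty
or holds a triplet of larger $\hW$, store it in $\cS[M]$ together with $e$ and
the returned lengths.

\medskip\noindent\textbf{Split-Edge$(P_1P_2,NXY)$.} Let $L$ be the length of
$P_1P_2$ in $T^*$, and let $P$ denote the center of $NXY$.
\begin{enumerate}\itemsep0pt
\item[S1.] For $i=1,2$, pick $X_i\in\{X,Y\}\cap\df(P_i)$ and set
$s_i=\pm(\hD_{X_iP}-\hD_{X_iP_i})$, with the plus sign if and only if $X_i$ is
behind $P_i$. The two terms are computed by \eqref{eq:center} from $NXY$ and
from $\df(P_i)$. The second is $0$ if $P_i$ is a leaf.
\item[S2.] Reject if $|s_1|<\Dm$ or $|s_2|<\Dm$.
\item[S3.] Set $L_1=(L+s_1-s_2)/2$ and $L_2=(L+s_2-s_1)/2$. Reject if
$L_1\ge L$ or $L_2\ge L$.
\item[S4.] Accept, and return the lengths $L_1,L_2,\hD_{NP}$ for
$P_1P,P_2P,NP$.
\end{enumerate}

The sets $\df$ at the two ends of an edge always \emph{share a leaf}. This is
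clear for the star, and each new set $\df(P)$ meets $\df(P_1)$, $\df(P_2)$ and
$\df(N)$.

\subsection{Running time and work space}\label{ss:time}

As in \cite{CK}, the input matrix is read-only and operations on numbers have
unit cost.

\begin{theorem}\label{thm:time}
Fast-HGT takes $O(n^2)$ time and $O(n)$ work space.
\end{theorem}

\begin{proof}
Step F1 scans $O(n^2)$ triplets. With each edge, store which leaf is ahead of
each internal end; an insertion maintains this in constant time. An edge has at
most five relevant pairs, so Update takes $O(n)$ time, and so does each of the
at most $n-3$ iterations of F3. The algorithm stores $O(1)$ items for each
node, edge and entry of $\cS$.
\end{proof}

\subsection{Lemmas on a single insertion}\label{ss:lemmas}

We maintain two conditions on $T^*$. The first says that it is right so far.
\begin{itemize}
\item[(A)] $T^*$ is the subtree of $\Psi$ spanned by its leaves, with nodes of
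degree two suppressed. For each internal node $Q$, the triplet $\df(Q)$ is
accurate and has center $Q$. Each edge length is within $6\eps$ of the distance
between the ends of the edge.
\end{itemize}
Under (A), an edge $e$ of $T^*$ stands for a path in $\Psi$. We call the
interior nodes of this path the \emph{missing nodes} of $e$. The third branch
at a missing node contains no leaf of $T^*$. A triplet is \emph{correct} for
$e$ if it is relevant for $e$ and its center is a missing node of $e$.

Let $U$ be a missing node of $e$, and $Q$ an end of $e$. A \emph{guard of $U$
at $Q$} is a leaf of $\df(Q)$ that is either behind $Q$ and $7$-close to $U$, or
ahead of $Q$ and $10$-close to $U$. The second condition says that the recorded
leaves are nearby.
\begin{itemize}
\item[(B)] For each internal node $Q$ of $T^*$, at least two leaves of $\df(Q)$
are $14$-close to $Q$, and each missing node of each edge at $Q$ has a guard at
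$Q$.
\end{itemize}

\begin{lemma}\label{lem:split}
Assume {\rm(A)}. Split-Edge accepts an accurate relevant triplet if and only if
it is correct. In that case each returned length errs by at most $6\eps$.
\end{lemma}

\begin{proof}
The center $P$ lies on the path from $X$ to $Y$, which passes through $P_1$ and
$P_2$. Let $x_i$ be the signed distance from $P_i$ to $P$, counted positive in
the direction of the other end. Then $x_1+x_2=\Delta_{P_1P_2}$, and the triplet
is correct if and only if $x_1,x_2>0$. With exact distances $s_i$ would equal
$x_i$. Hence
\[
|s_i-x_i|\le3\eps,\qquad |L_i-x_i|\le(6\eps+3\eps+3\eps)/2=6\eps<\Dm .
\]
By \eqref{eq:edge}, either $x_i=0$ or $|x_i|>2\Dm$. So S2 rejects exactly when
some $x_i$ is zero. Otherwise $L_i$ has the sign of $x_i$, and since
$L_1+L_2=L$, step S3 rejects exactly when some $x_i$ is negative. The remaining
length $\hD_{NP}$ errs by at most $3\eps/2$.
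\end{proof}

The next two lemmas use the same supply of correct triplets. Fix a missing node
$U$ of $e$, and write $t_Z=w_{UZ}/h$. By \eqref{eq:branch}, the third branch at
$U$ contains a leaf $M$ with $t_M\le1$. For every pair $\{X',Y'\}$ relevant for
$e$, the triplet $MX'Y'$ is correct for $e$, and
\begin{equation}\label{eq:supply}
W(MX'Y')\le h^2\,(t_{X'}t_{Y'}+t_{X'}+t_{Y'}).
\end{equation}

\begin{lemma}\label{lem:cheap}
Assume {\rm(A)} and {\rm(B)}. An edge with a missing node has a correct triplet
of cost at most $\Lambda$.
\end{lemma}

\begin{proof}
Let the edge be $P_1P_2$. Let $X$ be the leaf nearest to $P_1$ among those of
$\df(P_1)$ behind $P_1$, and define $Y$ likewise for $P_2$. By (B), $X$ is
$14$-close to $P_1$ and $Y$ is $14$-close to $P_2$. By symmetry, suppose that a
shared leaf lies behind $P_1$. Then $P_2$ is internal, and every leaf of
$\df(P_2)$ is at least as far from a missing node as $X$ or $Y$ is. So the
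guards at $P_2$ show that every missing node is $14$-close to $X$ or to $Y$.

Walking from $P_1$ to $P_2$, we therefore find adjacent nodes $V_1,V_2$ of
$\Psi$ with $w_{XV_1}\le14h$ and $w_{V_2Y}\le14h$. At least one of them is
missing; take it as $U$. By \eqref{eq:edge}, one of $t_X,t_Y$ is at most $14$
and the other is at most $14\theta^{-2}$. Now \eqref{eq:supply} gives a correct
triplet of cost at most $(196+28)h^2\theta^{-2}=\Lambda$.
\end{proof}

\begin{lemma}\label{lem:guard}
Assume {\rm(A)} and {\rm(B)}. Let $NXY$ be correct for $e$, and suppose that its
cost is at most $7/6$ times that of every correct triplet for $e$. Then
inserting $N$ and the center $P$ of $NXY$ preserves {\rm(B)}.
\end{lemma}

\begin{proof}
Old nodes keep their triplets and their guards, so only $P$ needs attention.
Fix a missing node $U$ of $e$, possibly $P$ itself. Name $X$ and $Y$ so that $U$
lies on the path from $P$ to $Y$. Call the side of $e$ containing $X$
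\emph{left}, and the other side \emph{right}. Put $s=t_X+t_N$. Since
$W(NXY)\ge w_{XY}+w_{NY}=h^2t_Ys$, the hypothesis and \eqref{eq:supply} give
\begin{equation}\label{eq:key}
t_Y\,s\le\tfrac76\,(t_{X'}t_{Y'}+t_{X'}+t_{Y'})
\quad\text{for every pair $\{X',Y'\}$ relevant for $e$.}
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
t_Y\le10\quad\text{or}\quad s\le14 .
\end{equation}
Suppose $t_Y>10$, so that $Y$ is not a guard of $U$. Name the ends of $e$ as
$Q,Q'$ so that $X\in\df(Q)$ and $Y\in\df(Q')$.

\emph{Case 1: $U$ has a guard $Z'$ at $Q'$ on the right.} Then $Y$ and $Z'$ are
two leaves of $\df(Q')$ on the same side, so they are behind $Q'$, and
$t_{Z'}\le7$. For the pair $\{X,Z'\}$, \eqref{eq:key} gives
$10s\le\frac76(8s+7)$. Hence $s<14$.

\emph{Case 2: otherwise.} We find a relevant pair with $t_{X'}\le10$ and
$t_{Y'}\le t_Y$. If $\df(Q)$ has a left leaf $Z$ with $t_Z\le10$, take
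$\{Z,Y\}$. This covers the situation where an end is a leaf. Indeed, if $Q=X$,
the guard at $Q'$ is on the left and so is $X$; if $Q'=Y$, the guard at $Q$
differs from $Y$ and so is on the left. If there is no such $Z$, then both ends
are internal, the guard at $Q'$ is on the left, and the guard at $Q$ is on the
right. Take these two guards as the pair. Either way, \eqref{eq:key} gives
$t_Ys\le\frac76(11t_Y+10)<14t_Y$. This proves \eqref{eq:claim}.

If $U\ne P$, then on the new edge containing $U$, the leaf $Y$ is ahead of $P$,
while $X$ and $N$ are behind it. So \eqref{eq:claim} provides a guard of $U$ at
$P$.

If $U=P$, we may choose the names so that $t_X\le t_Y$. Then $t_X\le14$ by
\eqref{eq:claim}. For the pair $\{X,Y\}$ itself, \eqref{eq:key} gives
$t_X+t_N\le\frac76(t_X+2)$, and so $t_N\le(t_X+14)/6<7$. Thus $X$ and $N$ are
$14$-close to $P$, and $N$ is a guard at $P$ of every missing node of the new
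edge $PN$.
\end{proof}

\subsection{The required sample size}\label{ss:sample}

\begin{lemma}\label{lem:induct}
If $\cE$ holds, then Fast-HGT does not fail, and every version of $T^*$
satisfies {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
We use induction on the number of insertions.

\emph{Base case.} By \eqref{eq:branch} at the neighbor of $A$, some triplet
containing $A$ has cost at most $3h^2\le\Lambda$. By Lemma~\ref{lem:greedy},
$ABC$ is accurate and has cost less than $4h^2$. Accuracy gives (A). The cost
bound shows that every node on the path between two of $A,B,C$ is $2$-close to
one of those two, which gives (B).

\emph{Induction step.} Suppose that all versions so far satisfy (A) and (B), and
that some leaf is not in $T^*$. Then some edge has a missing node. Let
$\tau_0=MXY$ have the least cost among the correct triplets of all edges, and
let $e$ be its edge. By Lemma~\ref{lem:cheap}, $W(\tau_0)\le\Lambda$. Call a
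triplet $\tau$ \emph{competitive} if $\hW(\tau)\le\hW(\tau_0)$. By
Lemmas~\ref{lem:greedy} and~\ref{lem:split}, whenever Split-Edge has been run
on a competitive triplet, it has accepted if and only if the triplet was
correct.

When $e$ was created, $\tau_0$ was examined and accepted, so $\cS[M]$ then held
a competitive triplet. Replacement keeps the entry competitive, so it could
only have been lost when its edge was subdivided. But the center of a correct
triplet for $M$ is the node at which $M$ joins the subtree spanned by the leaves
of $T^*$. While $e$ exists, this node is a missing node of $e$. So the edge of
the entry has been $e$ throughout, and the entry has not been emptied.

Step F3(a) therefore selects a competitive triplet $\tau$. It is accurate and
correct, and $W(\tau)\le\frac76W(\tau_0)$ by Lemma~\ref{lem:greedy}. Its
insertion preserves (A) by Lemma~\ref{lem:split}, and (B) by
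Lemma~\ref{lem:guard}.
\end{proof}

\begin{theorem}\label{thm:sample}
There is an absolute constant $K$ such that, if $0<\delta<1$ and
\[
\ell\ \ge\ \frac{K\ln(n^2/\delta)}{(1-\alpha g)^{4d+8}f^2c^2},
\]
then with probability at least $1-\delta$ Fast-HGT outputs a tree $T^*$ with
the following properties.
\begin{enumerate}\itemsep0pt
\item Apart from its edge lengths, $T^*$ equals $\Psi$.
\item The length of each edge $Q_1Q_2$ of $T^*$ differs from $\Delta_{Q_1Q_2}$
by less than $\Dm$, and in particular by less than $2\Dm$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\eta/\alpha=cf\theta^{2d+4}/(32\cdot224)$. With
$K=(32\cdot224)^2/2$, Lemma~\ref{lem:prob} shows that $\cE$ has probability at
least $1-\delta$. On $\cE$, Lemma~\ref{lem:induct} shows that all leaves are
inserted and that the output satisfies (A). Since $6\eps<\Dm$, both properties
follow.
\end{proof}

\section{Further research}\label{sec:further}

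The factor $\theta^{-2}$ in $\Lambda$ comes only from the edge through the root.
If that edge also has closeness at least $\theta$, the same proof gives the
exponent $4d+6$. We do not know the least exponent for which Fast-HGT succeeds.
We have also chosen constants for ease of checking, and our $K$ is larger than
the constant that the proof in \cite{CK} yields. It would be useful to know how
small $K$ can be.

\begin{thebibliography}{10}

\bibitem{Cs}
M.~Cs\H{u}r\"os.
Fast recovery of evolutionary trees with thousands of nodes.
\emph{Journal of Computational Biology}, 9(2):277--297, 2002.

\bibitem{CK}
M.~Cs\H{u}r\"os and M.-Y. Kao.
Provably fast and accurate recovery of evolutionary trees through harmonic
greedy triplets.
\emph{SIAM Journal on Computing}, 31(1):306--322, 2001. arXiv:cs/0011038.

\bibitem{DMR}
C.~Daskalakis, E.~Mossel, and S.~Roch.
Phylogenies without branch bounds: contracting the short, pruning the deep.
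\emph{SIAM Journal on Discrete Mathematics}, 25(2):872--893, 2011.
arXiv:0801.4190.

\bibitem{ESSW1}
P.~L. Erd\H{o}s, M.~A. Steel, L.~A. Sz\'ekely, and T.~J. Warnow.
A few logs suffice to build (almost) all trees. I.
\emph{Random Structures \& Algorithms}, 14(2):153--184, 1999.

\bibitem{ESSW2}
P.~L. Erd\H{o}s, M.~A. Steel, L.~A. Sz\'ekely, and T.~J. Warnow.
A few logs suffice to build (almost) all trees. II.
\emph{Theoretical Computer Science}, 221(1--2):77--118, 1999.

\bibitem{GMS}
I.~Gronau, S.~Moran, and S.~Snir.
Fast and reliable reconstruction of phylogenetic trees with indistinguishable
edges.
\emph{Random Structures \& Algorithms}, 40(3):350--384, 2012.

\bibitem{Ho}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{KZZ}
V.~King, L.~Zhang, and Y.~Zhou.
On the complexity of distance-based evolutionary tree reconstruction.
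In \emph{Proceedings of the 14th Annual ACM-SIAM Symposium on Discrete
Algorithms}, pages 444--453, 2003.

\bibitem{Mo}
E.~Mossel.
Distorted metrics on trees and phylogenetic forests.
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics},
4(1):108--116, 2007. arXiv:math/0403508.

\bibitem{ZRW}
Q.~Zhang, S.~Rao, and T.~Warnow.
Constrained incremental tree building: new absolute fast converging phylogeny
estimation methods with improved scalability and accuracy.
\emph{Algorithms for Molecular Biology}, 14:2, 2019.

\end{thebibliography}

\end{document}
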